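\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sing}{sing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:rigidity}}
\newtheorem*{thmB}{Theorem \ref{thm:rw}}
\newtheorem*{thmC}{Theorem \ref{thm:cubical}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\begin{document}
\title{Directed homotopy rigidity of spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that directed homotopy equivalences are conformal diffeomorphisms for large classes of spacetimes of dimension at least three, including all closed stationary spacetimes and all spatially closed Robertson--Walker universes of finite conformal lifetime.
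For every compact globally hyperbolic slab of such a dimension, and for many closed spacetimes, even the homotopy type of the directed singular cubical set determines the smooth and conformal structure.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A directed homotopy deforms a spacetime only through maps that respect causality, so it forgets less than an ordinary homotopy does.
The question is how much less.
Consider the product of two directed circles, a flat Lorentzian torus.
It is glued from one directed square, and any two monotone circle maps of degree one, injective or not, multiply to a causal deformation of its identity map.
One more dimension removes all of this freedom.
We will see that the identity of a flat Lorentzian $3$-torus deforms only to translations, and that no complex of directed cubes has the directed homotopy type of this torus.

Krishnan introduced \textit{streams} in \cite{krishnan:convenient} to support a homotopy theory of spacetime, and proposed applying it to Lorentzian manifolds.
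Such theories have been built on homotopies through stream maps in \cite{kn:hurewicz} and on directed singular cubical sets in \cite{krishnan:approx}, where these cubical sets are said to capture some of the conformal structure.
The known reconstruction theorems start from an \textit{isomorphism}: of causal orders in \cite{hkm,levichev,malament}, and of categories of causal homotopy classes of paths in \cite{gunther}.
Diffeomorphisms and flows that preserve causality without being conformal are studied in \cite{gps:symmetries,harris-low}, and are used to classify Robertson--Walker spacetimes up to isocausality in \cite{gps:further}; see also \cite{causal-rigidity} on conformally stationary spacetimes with spacelike conformal boundary.
We replace isomorphism by \textit{homotopy equivalence}, as Mostow's theorem does for hyperbolic manifolds.

A \textit{slab} is a spacetime $[0,1]\times M$, with $M$ closed, whose time levels are spacelike.
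In \S\ref{sec:radiation} we say that a compact spacetime \textit{carries radiation} if it supports a conserved, trace-free, positive stress tensor at rest along the boundary.
After conformal rescaling, every closed stationary spacetime and every product slab carries radiation.
Below, a homotopy of stream maps is any homotopy through stream maps.

\begin{thmA}
Let $X$ be a compact spacetime of dimension $d\geq3$ that carries radiation.
Let $W$ be $X$ or, if $X$ is a slab, the interior of $X$.
Every stream map from $W$ to a $d$-dimensional spacetime that has a left homotopy inverse is an isomorphism, and hence a conformal diffeomorphism of interiors.
The same holds for an arbitrary slab $W$ of dimension $d\geq3$ if the homotopy fixes the initial hypersurface.
\end{thmA}

No symmetry is required, and the conclusion holds on nonempty open sets of metrics.
Some hypothesis is required: a single closed $3$-manifold has both an open set of rigid metrics and an open set of non-rigid metrics that all share one directed homotopy type.

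A spatially closed generalized Robertson--Walker spacetime is conformal to a product $I\times M$ with metric $-dt^2+m$, where $I$ is an open interval and $(M,m)$ is a closed connected Riemannian manifold.
We classify all of these.

\begin{thmB}
Let $M$ and $N$ have dimension at least $2$.
The streams $I\times M$ and $J\times N$ are homotopy equivalent if and only if either
\begin{enumerate}
\item $I,J$ are bounded, and $M,N$ are isometric after their distances are divided by the lengths of $I,J$ respectively; or
\item $I,J$ are unbounded, in the same directions, and $M,N$ are homotopy equivalent spaces.
\end{enumerate}
\end{thmB}

Thus directed homotopy classification contains the isometry classification of closed Riemannian manifolds, and in particular it detects exotic smooth structures.
Rigidity even persists in the directed homotopy category of \cite{krishnan:approx}, where an equivalence need not come from a continuous map.

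\begin{thmC}
Let $X,Y$ be spacetimes of dimension $d\geq3$.
Suppose that each is a slab or the interior of a slab, or else that each is closed, carries radiation, and has a conformal group with compact identity component.
Every cubical homotopy equivalence $\sing X\to\sing Y$ is a bijection on vertices and restricts to a conformal diffeomorphism of interiors.
\end{thmC}

Consequently the classical fact that manifolds have the homotopy types of countable complexes has no directed analogue (Corollary \ref{cor:models}).

The main step, in \S\ref{sec:local}, shows that in the presence of radiation a locally monotone function uniformly close to the identity is conformal.
We rescale its displacement to a vector field that is nearly monotone along light rays.
Radiation forces a weak limit of such fields to be conformal, and the abundance of null directions makes the convergence uniform.
Radiation plays the role that a proper stress plays in the rigidity theory of tensegrities \cite{roth-whiteley}.
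We deduce the first two theorems in \S\ref{sec:types} and the third in \S\ref{sec:cubical}.
Examples \ref{eg:fluid} and \ref{eg:photons} construct radiation, while Examples \ref{eg:open}, \ref{eg:flexible}, and \ref{eg:open.slabs} exhibit the open sets of metrics.
We list some remaining questions in \S\ref{sec:future}.

\section{Spacetimes as streams}\label{sec:spacetimes}

We collect the Lorentzian geometry we need in \S\ref{subsec:lorentz} and fix the notions of homotopy in \S\ref{subsec:homotopies}.

\subsection{Some Lorentzian conventions}\label{subsec:lorentz}

A \textit{spacetime} is a connected smooth manifold $X$ with a smooth time-oriented metric $g$ of signature $(-,+,\ldots,+)$ whose boundary, if any, is spacelike.
We write $X^\circ$ for the interior and call $X$ \textit{closed} if it is compact without boundary.
We regard a compact spacetime as lying in a slightly larger spacetime without boundary, to which smooth data are extended.
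Norms $|v|$, lengths, distances, and diameters refer to an auxiliary Riemannian metric.

For open $U\subset X$, write $x\leqslant_Uy$ if $x=y\in U$ or a piecewise smooth future causal curve runs from $x$ to $y$ in $U$.
These preorders make $X$ a stream in the sense of \cite{krishnan:convenient}, and they depend only on the conformal class of $g$.
A \textit{stream map} is a continuous function $f$ such that $x\leqslant_{f^{-1}U}y$ implies $f(x)\leqslant_Uf(y)$ for all open $U$.

\begin{eg}[Slabs]
A \textit{slab} is a spacetime $X=[0,1]\times M$, with $M$ closed, such that the first coordinate $t$ has spacelike levels and increases towards the future.
The metric is otherwise arbitrary.
Every globally hyperbolic spacetime with a compact Cauchy hypersurface is an increasing union of slabs \cite{bernal-sanchez}.
The length of a causal curve in a slab is at most a constant times its increment in $t$.
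Hence the sets
$$J(x)=\{y\;|\;x\leqslant_Xy\},\qquad B(x)=J(x)\cap(\{1\}\times M)$$
have diameter $O(1-t(x))$.
Since the light cones have uniformly positive aperture, both diameters are in fact comparable to $1-t(x)$.
\end{eg}

A vector field $K$ is \textit{conformal} if $\mathcal{L}_Kg$ is a function times $g$.
In that case $g(K,\gamma')$ is constant along each null geodesic $\gamma$.
Geodesics are always affinely parametrized.
We use three standard facts.

\begin{enumerate}
\item[(L1)] In a convex normal neighborhood $U$, $x\leqslant_Uy$ if and only if $\exp_x^{-1}y$ is future causal or zero. If this vector is null, every $z$ with $x\leqslant_Uz\leqslant_Uy$ lies on the geodesic from $x$ to $y$ \cite[Chapters 5 and 14]{oneill}.
\item[(L2)] An isomorphism between the causal orders of two strongly causal spacetimes without boundary, of the same dimension $d\geq3$, is a smooth conformal diffeomorphism \cite{hkm,levichev,malament}.
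\item[(L3)] In dimension $d\geq3$, conformal fields correspond to the parallel sections of a vector bundle of finite rank with a smooth connection \cite{geroch}. So they form a finite-dimensional space and extend smoothly from $X^\circ$ to $X$.
\end{enumerate}

Applying (L2) to small open sets shows that a stream isomorphism of spacetimes of dimension $d\geq3$ is a conformal diffeomorphism of interiors.

\subsection{Homotopies}\label{subsec:homotopies}

As in \cite{kn:hurewicz}, a \textit{homotopy} is a continuous function $X\times[0,1]\to Y$ whose stages $h_s$ are stream maps.
The d-homotopies of \cite{grandis} are special cases, so rigidity for our homotopies implies rigidity for those.

Cubical sets have faces and degeneracies; they may also have coordinate permutations, as in \cite{krishnan:approx}.
The \textit{directed realization} $|C|$ of a cubical set is the stream glued from cubes $[0,1]^n$ with their product orders.
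The $n$-cubes of $\sing X$ are the stream maps $[0,1]^n\to X$.
For $n=0,1,2$ we call them points, \textit{directed paths}, and \textit{directed squares}.

\textit{Cubical homotopy} is the equivalence relation on cubical functions $\sing X\to\sing Y$ generated by the cubical functions $\sing X\otimes\square[1]\to\sing Y$.
Such an \textit{elementary} homotopy sends each $n$-cube $\theta$ to an $(n+1)$-cube.
Setting the last coordinate equal to $s\in[0,1]$ gives an $n$-cube $H_s\theta$.
Each $H_s$ is a cubical function, and $H_s\theta$ is continuous in $s$ for fixed $\theta$.
Nothing is assumed about continuity in $\theta$.
The directed homotopy category of \cite{krishnan:approx} inverts the stream maps that $\sing$ sends to cubical homotopy equivalences.
Streams isomorphic in that category therefore have cubically homotopy equivalent singular cubical sets.

\section{Radiation}\label{sec:radiation}

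Fix a compact spacetime $X$ of dimension $d\geq3$ and a union $A$ of boundary components.
Gaussian normal coordinates identify a collar of $\partial X$ with $[0,a_0]\times\partial X$.
Let $\rho$ be the first coordinate and let $\nu=-\nabla\rho$ be the inward unit normal, so that $g(v,\nu)=-d\rho(v)$.

\begin{defn}
A symmetric contravariant $2$-tensor is \textit{positive} if it lies in the interior, among trace-free tensors, of the convex cone generated by the tensors $n\otimes n$ with $n$ null.
\textit{Radiation relative to $A$} is a smooth positive tensor field $T$ on $X$ such that $\dv T=0$ and the vector field $Q=T(d\rho,\cdot)$ is a multiple of $\nu$ along $\partial X\setminus A$.
We omit mention of $A$ when it is empty.
\end{defn}

\begin{eg}[Fluids]\label{eg:fluid}
Let $u$ be a unit timelike field, normal to $\partial X$, with $\nabla_uu=0$ and $\dv u=0$.
Then
$$T=g^{-1}+d\cdot u\otimes u$$
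is radiation.
It is divergence-free, and it is positive because it is $d-1$ times the average of $(u+e)\otimes(u+e)$ over the unit vectors $e\perp u$.

This applies to $u=\partial_t$ on a product slab.
It applies to every closed \textit{stationary} spacetime, one with a timelike Killing or merely conformal field $K$, since $K$ is a unit Killing field for $g/|g(K,K)|$.
It also applies to the Reeb field of a contact form $\alpha$ on a closed manifold, with $g$ the sum of $-\alpha^2$ and any metric on $\ker\alpha$ inducing the contact volume.
\end{eg}

\begin{eg}[Photons]\label{eg:photons}
\textit{Every} slab carries radiation relative to its initial hypersurface.
Choose a nonzero smooth function $\beta\geq0$ with compact support in $(0,\infty)$.
Put $f(n)=\beta(|g(n,\nu)|)$ for future null vectors $n$ based on the final hypersurface.
Each maximal null geodesic meets that hypersurface once, transversally.
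So $f$ extends to a smooth, compactly supported function on all future null vectors that is invariant under the geodesic flow.
Let $T(x)=\int f(n)\,n\otimes n\,dn$, using the Lorentz-invariant measure on the future light cone at $x$.
Invariance of $f$ gives $\dv T=0$, the conservation law of kinetic theory \cite{ehlers}.
The tensor $T(x)$ is positive because $f$ is nonzero somewhere on each null ray.
On the final hypersurface $T$ is invariant under rotations about $\nu$, so $Q$ is a multiple of $\nu$ there.
\end{eg}

A \textit{ray field} is a nowhere zero null vector field $N$, defined on an open set, with $\nabla_NN=0$.
It may point to the future or to the past.

\begin{lem}\label{lem:rays}
Near each point, a smooth positive tensor field $T$ is a finite sum $\sum_iw_iN_i\otimes N_i$ with $w_i>0$ smooth and $N_i$ ray fields.
\end{lem}
\begin{proof}
The tensors $n\otimes n$ span the trace-free tensors at $x$, because a quadratic form vanishing on the light cone is a multiple of $g$.
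Subtracting from $T(x)$ a small multiple of the sum of a spanning family leaves a positive tensor.
Hence $T(x)=\sum_ic_in_i\otimes n_i$ with all $c_i>0$ and with the $n_i\otimes n_i$ spanning.
Extend $n_i$ to a null field along a small transverse hypersurface, and then along geodesics to a ray field $N_i$.
The bundle map $(w_i)\mapsto\sum_iw_iN_i\otimes N_i$ is onto near $x$, so $T$ has a smooth preimage with value $(c_i)$ at $x$.
\end{proof}

In the collar we can take the $N_i$ to point inward.
Thus $Q=\sum_iw_i\,d\rho(N_i)N_i$ is timelike and points inward.

For a vector field $V$ and a smooth symmetric tensor field $\phi$ compactly supported in $X^\circ$, put
$$S_V(\phi)=\int g(V,\dv\phi)\,d\vol.$$
This makes sense for distributional $V$, and it is the pairing of $\phi$ with $-\frac12\mathcal{L}_Vg$.
Thus $S_V$ vanishes on all trace-free $\phi$ exactly when $V$ is a weak solution of the conformal Killing equation.
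That equation has injective symbol, because the symmetric product of two nonzero vectors has rank $1$ or $2$ and so is not a multiple of the metric.
Its weak solutions are therefore smooth.

Although we do not need it later, the next observation explains our hypothesis: it says precisely that $X$ is rigid to first order.

\begin{prop}\label{prop:duality}
A closed spacetime of dimension $d\geq3$ carries radiation if and only if every distributional vector field $V$ with $S_V\geq0$ on positive tensor fields is conformal.
\end{prop}
\begin{proof}
Let $T$ be radiation and let $\phi$ be trace-free.
For small $c>0$ the fields $T\pm c\phi$ are positive, so $\pm S_V(\phi)\geq0$.

Suppose there is no radiation.
The Hahn--Banach theorem gives a nonzero continuous functional $\mu$ on smooth trace-free fields that is nonnegative on the open cone of positive fields and vanishes on the kernel of $\dv$.
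Form $\dv^*$ using Riemannian inner products.
It has injective symbol, so $\dv\dv^*$ is elliptic and has a Green operator $E$.
As $\phi-\dv^*E\dv\phi$ is divergence-free, $\mu=(\mu\circ\dv^*E)\circ\dv$.
Thus $\mu=S_V$ for a distribution $V$, which is not conformal.
\end{proof}

\section{Monotone functions near the identity}\label{sec:local}

We keep the notation of \S\ref{sec:radiation}.
Fix $\delta>0$ so that subsets of $X$ of diameter at most $10\delta$ lie in small convex normal neighborhoods.
Write $x\preccurlyeq y$ if $\dist(x,y)<\delta$ and $\exp_x^{-1}y$ is future causal or zero.
For functions $h,h':X^\circ\to X$, put $D(h,h')=\sup_x\dist(h(x),h'(x))$.
Precomposing both functions with a bijection of $X^\circ$ does not change $D$.

Let $\mathfrak{g}_A$ be the space of conformal fields that are tangent to $\partial X$ and vanish on $A$.
It is a finite-dimensional Lie algebra of complete fields, so it generates a connected Lie group $G_A$ of conformal automorphisms of $X$ \cite{palais}.
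We write $e^K$ for the time-one map of $K$, and $G$ for $G_\varnothing$.

\begin{defn}
A function $h:X^\circ\to X$, not necessarily continuous, is \textit{locally monotone} if $X^\circ$ is covered by open sets $U$ such that $x\leqslant_Uy$ implies $h(x)\preccurlyeq h(y)$.
It is \textit{pinned} if $\dist(h(x),x)\to0$ as $x\to A$.
The spacetime $X$ is \textit{stiff relative to $A$} if, for some $\epsilon>0$, every pinned, locally monotone $h$ with $D(h,\id)\leq\epsilon$ is the restriction of an element of $G_A$.
\end{defn}

Stream maps are locally monotone by (L1).
We show that radiation implies stiffness by linearizing in \S\ref{subsec:linear} and passing to a limit in \S\ref{subsec:limits}.

\subsection{Linearization}\label{subsec:linear}

To treat perturbations at the same time, we fix metrics $g_k\to g$ in $C^\infty$.
The main case is $g_k=g$.
The symbol $o(1)$ refers to $k\to\infty$ and is uniform in all other variables.

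\begin{defn}
A uniformly bounded sequence of measurable vector fields $V_k$ on $X^\circ$ is \textit{asymptotically monotone} if, for each $\ell>0$,
\begin{equation}\label{eqn:monotone}
g_k(V_k,\gamma')(b)\leq g_k(V_k,\gamma')(a)+o(1)
\end{equation}
for all $g_k$-null geodesics $\gamma:[a,b]\to X^\circ$ of length at most $\ell$ with $|\gamma'(a)|\leq1$.
It is \textit{admissible} if moreover $V_k(x)\to0$ as $x\to A$ for each $k$, and
\begin{equation}\label{eqn:boundary}
\limsup_{x\to\partial X}g(V_k,\nu)(x)\leq o(1).
\end{equation}
\end{defn}

Reversing $\gamma$ gives the same inequality (\ref{eqn:monotone}), so time orientation plays no role in it.

\begin{lem}\label{lem:linear}
Let $h_k$ be pinned and locally monotone for $g_k$, with $0<\epsilon_k=D(h_k,\id)\to0$.
Using the exponential map of $g_k$, put
$$V_k(x)=\epsilon_k^{-1}\exp_x^{-1}h_k(x).$$
Then $\sup|V_k|\to1$ and, for large $k$, the $V_k$ form an admissible sequence.
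\end{lem}
\begin{proof}
The first claim is clear.
Choose local coordinates that all increase along future causal curves.
Near a given point, each coordinate of $h_k$ is nondecreasing along an open cone of directions, so its sublevel sets are bounded by Lipschitz graphs.
Hence $V_k$ is measurable.
It tends to $0$ at $A$ because $h_k$ is pinned.
Inequality (\ref{eqn:boundary}) follows from
$$0\leq\rho(h_k(x))=\rho(x)+\epsilon_k\,d\rho(V_k(x))+O(\epsilon_k^2).$$

Speeds along a geodesic of bounded length are uniformly comparable.
By subdivision and rescaling, it suffices to prove (\ref{eqn:monotone}) for a future null geodesic $\gamma:[0,s]\to X^\circ$ of length at most $\delta$ whose initial velocity $n$ has norm $1$.
Let $p,q$ be its endpoints.
For small $v\in T_pX$ and $w\in T_qX$, put
$$F(v,w)=g_k\bigl(\exp^{-1}_{\exp_pv}(\exp_qw),\,P_vn\bigr),$$
where $P_v$ is parallel transport along the geodesic from $p$ to $\exp_pv$.
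This is smooth in $(p,n,s,v,w)$, including at $s=0$, with second derivatives bounded uniformly in $k$.
Also $F(0,0)=s\,g_k(n,n)=0$.

Let $Y$ be the Jacobi field along $r\mapsto\gamma(sr)$ with $Y(0)=v$ and $Y(1)=w$.
The derivative of $F$ at $(0,0)$ in the direction $(v,w)$ is $g_k(Y'(0),n)$.
The Jacobi equation shows that $g_k(Y(r),\gamma'(sr))$ is affine in $r$.
Therefore
$$F(v,w)=g_k(w,\gamma'(s))-g_k(v,n)+O(|v|^2+|w|^2).$$
Now take $v=\epsilon_kV_k(p)$ and $w=\epsilon_kV_k(q)$.
Subdividing $\gamma$ and using (L1), we see that $\exp^{-1}_{h_k(p)}h_k(q)$ is future causal or zero.
As $P_vn$ is future null, $F(v,w)\leq0$.
Dividing by $\epsilon_k$ gives (\ref{eqn:monotone}).
\end{proof}

We mostly use (\ref{eqn:monotone}) along a ray field $N$ for $g$.
After shrinking its domain, $N$ is a $C^\infty$ limit of ray fields for the $g_k$, by the construction in Lemma \ref{lem:rays}.
Their flows $\Phi^{N,k}_s$ converge smoothly to the flow $\Phi^N_s$ of $N$.
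An asymptotically monotone sequence is bounded, and so it satisfies
\begin{equation}\label{eqn:flow}
g(V_k,N)(\Phi_s^{N,k}x)\leq g(V_k,N)(x)+o(1),\qquad s\geq0,
\end{equation}
along flow lines that stay in $X^\circ$ and in the shrunken domain.

\subsection{Limits of monotone fields}\label{subsec:limits}

In the next three lemmas, $T$ is radiation relative to $A$, and $V_k$ is an admissible sequence converging weak-$*$ in $L^\infty$ to a field $K$.

\begin{lem}\label{lem:weak}
The field $K$ agrees almost everywhere with a smooth conformal field on $X$.
\end{lem}
\begin{proof}
Consider a ray field $N$ and a smooth $w\geq0$ with small compact support in $X^\circ$ and in the domain of $N$.
Put $u=g(K,N)$.
Integrating (\ref{eqn:flow}) against $w$, changing variables, and letting $k\to\infty$ gives
$$\int w\,(u\circ\Phi^N_s-u)\,d\vol\leq0$$
for small $s\geq0$.
Differentiating at $s=0$ gives $\int u\dv(wN)\,d\vol\geq0$.
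Since $\dv(wN\otimes N)=\dv(wN)N$, this says that $S_K(wN\otimes N)\geq0$.
By Lemma \ref{lem:rays} and a partition of unity,
\begin{equation}\label{eqn:positive}
S_K(\chi T')\geq0
\end{equation}
for every smooth positive $T'$ and every smooth $\chi\geq0$ compactly supported in $X^\circ$.

Next we estimate the flux near the boundary.
For almost every $a$, put
$$e_k(a)=\int_{\partial X}g(V_k,Q)(a,y)\,dy,$$
using the induced measure on $\partial X$.
Near $\partial X$, write $Q$ as a finite sum $\sum_jw_jN_j$, where $N_j$ is an inward ray field and $w_j\geq0$ is smooth with compact support in the domain of $N_j$.
For small $0<b<a$, the flow $\Phi^{N_j,k}$ carries the level $\rho=b$ to the level $\rho=a$ by a local diffeomorphism of $\partial X$ within $O(a)$ of the identity in $C^1$.
Apply (\ref{eqn:flow}), change variables, and sum over $j$.
As $V_k$ is bounded, we get
$$e_k(a)\leq e_k(b)+O(a)+o(1).$$
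The field $V_k$ tends to $0$ at $A$, and $Q$ is a positive multiple of $\nu$ on the rest of $\partial X$.
So $\limsup_{b\to0}e_k(b)\leq o(1)$ by (\ref{eqn:boundary}), and $e_k(a)\leq O(a)+o(1)$.

Let $\chi$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ on $[1,\infty)$.
Put $\chi_a=\chi(\rho/a)$, extended by $1$ outside the collar.
Then $\dv(\chi_aT)=a^{-1}\chi'(\rho/a)Q$, and $d\vol=(1+O(\rho))\,d\rho\,dy$.
The flux estimate gives $S_K(\chi_aT)\leq O(a)$.
If $X$ is closed, simply take $\chi_a=1$.

Finally, let $\phi$ be trace-free with compact support in $X^\circ$.
Choose $c>0$ so that $T\pm c\phi$ are positive.
For small $a$ we have $\chi_a\phi=\phi$, so (\ref{eqn:positive}) gives
$$c\,|S_K(\phi)|\leq S_K(\chi_aT)\leq O(a).$$
Thus $S_K(\phi)=0$.
So $K$ is smooth and conformal on $X^\circ$, and it extends to $X$ by (L3).
\end{proof}

We take $K$ smooth from now on and put $W_k=V_k-K$.
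This sequence is asymptotically monotone because $K$ is conformal and $g_k\to g$.
Monotone functions on a line that converge weakly to a continuous function converge locally uniformly.
The next lemma is an analogue.

\begin{lem}\label{lem:interior}
The fields $W_k$ tend to $0$ locally uniformly on $X^\circ$.
\end{lem}
\begin{proof}
Consider $x\in X^\circ$.
Since $d\geq3$, the light cone at $x$ is not contained in finitely many hyperplanes.
We can therefore choose $d^2$ null vectors at $x$, any $d$ of which are independent.
Extend them to ray fields near $x$ and group these into $d$ frames $\mathcal{B}_1,\ldots,\mathcal{B}_d$.

A vector $v$ at a point $y$ near $x$ is a sum $\sum_{N\in\pm\mathcal{B}_1}c_N(v)N(y)$, where the coefficients are nonnegative and continuous in $v$.
For bounded $v$ and small $s_1\geq0$, (\ref{eqn:flow}) gives
$$g(W_k,v)\geq\sum_{N\in\pm\mathcal{B}_1}c_N(v)\,g(W_k,N)(\Phi^{N,k}_{s_1}y)-o(1).$$
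Expand each vector $N(\Phi^{N,k}_{s_1}y)$ in $\pm\mathcal{B}_2$ in the same way, flow for time $s_2$, and continue.
After $d$ steps we have, for all $s$ in a small cube $[0,s_0]^d$,
$$g(W_k,v)\geq\sum_{\mathbf{N}}c_{\mathbf{N},k}(v,s)\,g(W_k,N_d)\bigl(\Phi^{N_d,k}_{s_d}\cdots\Phi^{N_1,k}_{s_1}y\bigr)-o(1).$$
Here $\mathbf{N}=(N_1,\ldots,N_d)$ ranges over $\prod_j\pm\mathcal{B}_j$, and the coefficients are continuous and converge uniformly as $k\to\infty$.

The vectors $N_1(x),\ldots,N_d(x)$ are independent.
So if $s_0$ is small, $y$ is near $x$, and $k$ is large, each map $s\mapsto\Phi^{N_d,k}_{s_d}\cdots\Phi^{N_1,k}_{s_1}y$ is a diffeomorphism onto its image.
Average over $s$ against a bump function supported in the open cube, and change variables.
The result is
$$g(W_k,v)\geq\int g(W_k,\kappa_{v,k})\,d\vol-o(1),$$
where the $\kappa_{v,k}$ are continuous vector fields with compact support.
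As $k\to\infty$ they converge, uniformly in $v$, to fields $\kappa_v$ depending continuously on $v$.

Let $v$ range over the unit vectors above a small compact neighborhood of $x$.
The $\kappa_v$ form a compact subset of $L^1$, on which the bounded weak-$*$ null sequence $W_k$ tends to $0$ uniformly.
Hence $g(W_k,v)\geq-o(1)$.
Apply this to both $v$ and $-v$.
\end{proof}

Reflecting light rays at the boundary extends the convergence to all of $X^\circ$.

\begin{lem}\label{lem:uniform}
The field $K$ lies in $\mathfrak{g}_A$, and $V_k\to K$ uniformly on $X^\circ$.
\end{lem}
\begin{proof}
Consider the inward null vectors $n=\nu+e$, with $e\perp\nu$ and $g(e,e)=1$, based at interior points of a thin collar $\rho\leq a_1$.
Each is within $o(1)$ of a $g_k$-null vector at the same point, whose geodesic reaches $\rho=2a_1$ within bounded length.
By (\ref{eqn:monotone}) and Lemma \ref{lem:interior},
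\begin{equation}\label{eqn:lower}
g(W_k,n)\geq-o(1).
\end{equation}
Let the base point tend to $\partial X$, and then let $k\to\infty$.
On $A$ we get $g(K,n)\leq0$ for all such $n$.
Averaging over $\nu\pm e$ and using (\ref{eqn:boundary}), we also get $g(K,\nu)\leq0$ on all of $\partial X$.
Thus $g(K,Q)\leq0$ on $\partial X$.

The contraction of $T$ with $K$ is divergence-free, because $T$ is conserved and trace-free and $K$ is conformal.
So $\int_{\partial X}g(K,Q)\,dy=0$, and $g(K,Q)$ vanishes on $\partial X$.
Off $A$ this says that $K$ is tangent to the boundary.
On $A$ the covector $g(K,\cdot)$ is nonpositive on the inward cone and vanishes at the interior point $Q$, so $K=0$.

It follows that $W_k$ satisfies (\ref{eqn:boundary}).
Now
$$g(W_k,\nu+e)=2g(W_k,\nu)-g(W_k,\nu-e),$$
so (\ref{eqn:lower}) shows that the upper limit of $g(W_k,n)$ at $\partial X$ is at most $o(1)$.
Each inward null geodesic in the collar comes from $\partial X$ within bounded length.
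By (\ref{eqn:monotone}), $g(W_k,n)\leq o(1)$ throughout the collar.
Together with (\ref{eqn:lower}), this shows that $W_k\to0$ uniformly there, since the vectors $n$ span.
\end{proof}

We can now return to the nonlinear problem.

\begin{thm}\label{thm:stiff}
A compact spacetime of dimension $d\geq3$ that carries radiation relative to $A$ is stiff relative to $A$.
If also $\mathfrak{g}_A=0$, then every metric in some $C^\infty$ neighborhood of $g$ is stiff relative to $A$.
\end{thm}
\begin{proof}
We claim that for some $\epsilon_0>0$, each pinned, locally monotone $h$ with $0<\epsilon=D(h,\id)\leq\epsilon_0$ admits $K\in\mathfrak{g}_A$ such that
$$\sup|K|\leq2\epsilon,\qquad D(h,e^K)\leq\epsilon/2.$$
Otherwise there are counterexamples $h_k$ with $\epsilon_k\to0$.
Take $g_k=g$, and pass to a subsequence along which the fields $V_k$ of Lemma \ref{lem:linear} converge weak-$*$.
By Lemma \ref{lem:uniform} they converge uniformly to some $K\in\mathfrak{g}_A$, and $\sup|K|=1$.
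Then $D(h_k,e^{\epsilon_kK})=o(\epsilon_k)$, a contradiction.

Apply the claim repeatedly, putting $h_0=h$ and $h_{j+1}=h_je^{-K_j}$, with $K_j=0$ if $h_j=\id$.
Each $h_j$ is pinned and locally monotone, $\sup|K_j|\leq2^{1-j}\epsilon$, and
$$D(h,e^{K_j}\cdots e^{K_0})=D(h_{j+1},\id)\leq2^{-j-1}\epsilon.$$
The products $e^{K_j}\cdots e^{K_0}$ are Cauchy for a right-invariant Riemannian metric on $G_A$.
Their limit restricts to $h$.

If the second statement fails, there are $g_k\to g$ and $h_k$ as in Lemma \ref{lem:linear}.
A subsequence of the $V_k$ then converges uniformly to an element of $\mathfrak{g}_A$ of norm $1$.
\end{proof}

\section{Homotopy types of spacetimes}\label{sec:types}

We pass from stiffness to homotopy rigidity in \S\ref{subsec:equivalences} and classify Robertson--Walker spacetimes in \S\ref{subsec:rw}.

\subsection{Homotopy equivalences}\label{subsec:equivalences}

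Homotopies on the interior of a slab need not be uniformly continuous.
Causality supplies the missing control at infinity.

\begin{lem}\label{lem:infinity}
Let $X$ be a slab of dimension $d\geq3$, and let stream maps $h_k:X^\circ\to X^\circ$ converge locally uniformly to $h:X^\circ\to X^\circ$.
If $h=\id$, or if every $h_k$ comes from $G$, then the convergence is uniform.
\end{lem}
\begin{proof}
A point $y$ with $t(y)\geq1-a$ lies in $J(x)$ for some $x$ with $t(x)=1-a$, and then $h_k(y)\in J(h_k(x))$.
The sequence is therefore uniformly Cauchy provided that
$$\lim_{a\to0}\;\limsup_{k\to\infty}\;\sup_{t(x)=1-a}\diam J(h_k(x))=0$$
and that the time-reversed statement holds.
This is clear if $h=\id$.

If $h_k\in G$, then $\diam J(h_k(x))$ is comparable to the diameter of $B(h_k(x))=h_k(B(x))$.
So it suffices to show that the $h_k$ are equicontinuous on the final hypersurface, where they act conformally.
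The conformal group of a closed connected Riemannian manifold of dimension at least $2$ is compact unless the manifold is conformally a round sphere; see \cite{ferrand}, or use uniformization for surfaces.
On the sphere, a divergent sequence of M\"obius maps has a subsequence converging to a constant locally uniformly off one point.
In that event $\diam h_k(B(x))\to0$ along the subsequence for some $x\in X^\circ$.
Then $t(h(x))=1$, a contradiction.
\end{proof}

\begin{lem}\label{lem:continuation}
Let $X$ be stiff relative to $A$.
Every stage of a homotopy $h_s:X\to X$ that fixes $A$ and starts at the identity lies in $G_A$.
If $X$ is a slab and $A=\varnothing$, the same holds for homotopies $X^\circ\to X^\circ$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the set of $s$ for which $h_s$ comes from $G_A$.
Suppose that $s_k\to s$, and that either $s\in\Sigma$ or all $s_k\in\Sigma$.
Then $D(h_{s_k},h_s)\to0$, by compactness or by Lemma \ref{lem:infinity}; when $s\in\Sigma$ we apply that lemma to $h_{s_k}h_s^{-1}$.
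Stiffness applies for large $k$ to $h_{s_k}h_s^{-1}$ in the first case, and to $h_sh_{s_k}^{-1}$ in the second.
So $\Sigma$ is open and closed in $[0,1]$.
\end{proof}

Notice that the following theorem places no condition on the metric of the target.

\begin{thm}\label{thm:rigidity}
Let $X$ be a compact spacetime of dimension $d\geq3$ that carries radiation.
Let $W$ be $X$ or, if $X$ is a slab, the interior of $X$.
Every stream map from $W$ to a $d$-dimensional spacetime that has a left homotopy inverse is an isomorphism, and hence a conformal diffeomorphism of interiors.
The same holds for an arbitrary slab $W$ of dimension $d\geq3$ if the homotopy fixes the initial hypersurface.
\end{thm}
\begin{proof}
Consider stream maps $f:W\to Y$ and $r:Y\to W$ with $rf$ homotopic to the identity.
By Theorem \ref{thm:stiff} and Lemma \ref{lem:continuation}, together with Example \ref{eg:photons} for the last statement, $rf$ is an automorphism.
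Replacing $r$ by $(rf)^{-1}r$, we may assume that $rf=\id$.
It suffices to show that $f$ is onto.
Its image is closed, being a retract of a Hausdorff space.
By invariance of domain, $f(W^\circ)$ is an open subset of $Y^\circ$.

Suppose that $f(x)\in Y^\circ$ for some $x\in\partial W$, say on a future boundary component.
For $x'\neq x$ nearby in $\partial W$, the points $f(x),f(x')$ have a common upper bound $y$ in $\leqslant_Y$.
Then $r(y)$ is a common upper bound of $x$ and $x'$.
This is impossible, since no future causal curve leaves either point.
Hence $f(W^\circ)=f(W)\cap Y^\circ$ is open and closed in the connected space $Y^\circ$.
So the closed set $f(W)$ contains $Y^\circ$ and equals $Y$.
\end{proof}

The proof uses only stiffness, so it also applies to the perturbed metrics of Theorem \ref{thm:stiff}.

\begin{eg}[An open set of rigid metrics]\label{eg:open}
Choose a matrix in $SL_2(\mathbb{Z})$ with eigenvalues $e^{\pm\lambda}\neq1$, and linear coordinates $x,y$ along its eigenlines.
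Let $X$ be the quotient of $\mathbb{T}^2\times\R$ by $(x,y,z)\mapsto(e^{-\lambda}x,e^\lambda y,z+\lambda)$.
The forms $\xi=e^zdx$, $\eta=e^{-z}dy$, and $dz$ descend to $X$.
The metric $g=-dz^2+\xi^2+\eta^2$ carries radiation by Example \ref{eg:fluid} with $u=\partial_z$.

Lift a conformal field $K$ to $\mathbb{T}^2\times\R$, where $\mathbb{T}^2$ acts isometrically.
By (L3), $K$ has only finitely many Fourier modes along $\mathbb{T}^2$.
The hyperbolic matrix permutes them, so only the zero mode occurs: $K=a(z)\partial_z+b(z)\partial_x+c(z)\partial_y$.
The equation $\mathcal{L}_Kg=2\psi g$ gives $a=\psi=-a$ and $b'=c'=0$.
As $K$ descends to $X$, also $b=c=0$.
So the conclusion of Theorem \ref{thm:rigidity} holds for all metrics near $g$.
\end{eg}

\begin{eg}[An open set of flexible metrics]\label{eg:flexible}
On the same manifold, let $g=-\xi^2+\eta^2+dz^2$.
Then $\mathcal{L}_{\partial_z}g=-2\xi^2-2\eta^2$ is negative on nonzero null vectors, and this persists for nearby metrics.
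For each of them, the flow $\Phi_s$ of $\partial_z$ consists of stream maps for $s\geq0$.
The map $\Phi_1$ sends $g$-causal vectors to $g$-timelike vectors, so it is a stream map between any two metrics near $g$.
It is a homotopy equivalence between them, with homotopy inverse $\Phi_1$, and it is not conformal.
\end{eg}

\subsection{Robertson--Walker spacetimes}\label{subsec:rw}

Let $(M,m)$ and $N$ be closed connected Riemannian manifolds, and let $I,J$ be open intervals.
We give $I\times M$ the metric $-dt^2+m$, and similarly for $J\times N$.
A metric $-d\tau^2+R(\tau)^2m$ is conformal to one of these, with $dt=d\tau/R$.
For example, de Sitter space is conformal to $(0,\pi)\times\mathbb{S}^n$.

\begin{lem}\label{lem:product.fields}
Suppose that $M$ has dimension $n\geq2$ and is not a round sphere.
Every conformal field on $I\times M$ is $c\,\partial_t+Z$, with $c$ constant and $Z$ a Killing field of $M$.
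\end{lem}
\begin{proof}
Write the field as $a\,\partial_t+Z$ with $Z$ tangent to the levels of $t$.
With derivatives taken on $M$, the conformal Killing equation reads
$$\partial_tZ=\nabla a,\qquad\mathcal{L}_Zm=2a_t\,m.$$
Hence $\Hess a=a_{tt}\,m$.
The gradients of the functions $a(t,\cdot)$ are conformal fields of the closed manifold $M$, so these functions span a finite-dimensional space $E$.
The Laplacian preserves $E$, because $\Delta a=na_{tt}$.
If $E$ contained a nonconstant function, it would contain a nonconstant eigenfunction $u$, with $\Hess u=-\kappa u\,m$ for a constant $\kappa>0$.
By \cite{obata}, such a function exists only on a round sphere.
So $a$ depends only on $t$, and $\partial_tZ=0$.
Integrating $\dv Z=na_t$ over $M$ gives $a_t=0$.
\end{proof}

\begin{eg}[Perturbed universes]\label{eg:open.slabs}
Every closed connected manifold $M$ of dimension at least $2$ has a metric without nonzero Killing fields \cite{ebin}.
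Then $\mathfrak{g}_\varnothing=0$ on the product slab $[0,1]\times M$.
So the conclusion of Theorem \ref{thm:rigidity} holds for all nearby metrics on that slab and on its interior.
\end{eg}

\begin{thm}\label{thm:rw}
Let $M$ and $N$ have dimension at least $2$.
The streams $I\times M$ and $J\times N$ are homotopy equivalent if and only if either
\begin{enumerate}
\item $I,J$ are bounded, and $M,N$ are isometric after their distances are divided by the lengths of $I,J$ respectively; or
\item $I,J$ are unbounded, in the same directions, and $M,N$ are homotopy equivalent spaces.
\end{enumerate}
\end{thm}
\begin{proof}
In case (1) the streams are isomorphic.
In case (2) we may assume that $I=J$ is $\R$, $(0,\infty)$, or $(-\infty,0)$.
Choose smooth homotopy inverses $u:M\to N$ and $v:N\to M$, smooth homotopies from their composites to the identities, and a common Lipschitz constant $\lambda\geq1$ for $u$, $v$, and all stages.
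Then $(t,x)\mapsto(\lambda t,u(x))$ and $(t,y)\mapsto(\lambda t,v(y))$ are stream maps.
Each composite deforms through stream maps first to $(t,x)\mapsto(\lambda^2t,x)$ and then to the identity.

Conversely, consider a homotopy equivalence $f=(\tau,u):I\times M\to J\times N$.
Then $M$ and $N$ are homotopy equivalent and have the same dimension $n$.
Suppose that $I$ is unbounded above and $J$ is not.
Fix $x_0\in M$ and $\ell>\diam M$.
The level $\{t\}\times M$ lies causally between $(t-\ell,x_0)$ and $(t+\ell,x_0)$, so
$$\diam u(\{t\}\times M)\leq2\bigl(\tau(t+\ell,x_0)-\tau(t-\ell,x_0)\bigr).$$
The right side tends to $0$ as $t\to\infty$, because $\tau(\cdot,x_0)$ is monotone and bounded above.
Thus $f$ is null-homotopic as a map of spaces, which is absurd.
By symmetry, $I$ and $J$ are unbounded in the same directions.
It remains to treat $I=J=(0,1)$, where $f$ is a conformal diffeomorphism by Theorem \ref{thm:rigidity}.

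Suppose that one of the two manifolds, say $M$, is not a round sphere.
Then $f^*\partial_t=c\,\partial_t+Z$ as in Lemma \ref{lem:product.fields}, with $c>0$.
Its maximal integral curves have duration $1$, so $c=1$ and $\tau=t$.
It is orthogonal to the levels of $\tau$, so $Z=0$.
Hence $f(t,x)=(t,u(x))$, the conformal factor is $1$, and $u$ is an isometry.

If both are round, rescale $f$ to a map $(0,L)\times\mathbb{S}^n\to(0,L')\times\mathbb{S}^n$ with unit spheres.
By Liouville's theorem, a conformal diffeomorphism between connected open subsets of $\R\times\mathbb{S}^n$ extends uniquely to a conformal automorphism $F$ of $\R\times\mathbb{S}^n$; see \cite{kuhnel-rademacher}.
A conformal automorphism that preserves time orientation and fixes a level of $t$ pointwise has identity differential there.
It preserves every null geodesic, so it is the identity near that level and hence everywhere.
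Therefore $F$ conjugates the reflections in the levels $0,L$ to the reflections in the levels $0,L'$, and so it conjugates translation by $2L$ to translation by $2L'$.
Also $F$ commutes with $(t,x)\mapsto(t+\pi,-x)$, which sends each point to the first point where its future null geodesics meet again.
So $t\circ F-t$ is bounded, which forces $L=L'$.
\end{proof}

\section{Cubical homotopy types}\label{sec:cubical}

Cubical functions between singular cubical sets can be discontinuous on points.
We treat slabs by order theory alone in \S\ref{subsec:slabs}, and closed spacetimes by stiffness in \S\ref{subsec:closed}.
We draw the conclusions in \S\ref{subsec:models}.

\subsection{Slabs}\label{subsec:slabs}

The causal order of a slab behaves like the core of a finite poset in \cite{stong}.

\begin{lem}\label{lem:core}
Let $W$ be a slab of dimension $d\geq3$ or its interior.
A cubical function $\sing W\to\sing W$ that is cubically homotopic to the identity fixes every point.
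\end{lem}
\begin{proof}
Cubical functions are monotone on points, and the two ends of an elementary homotopy are pointwise comparable.
Up to time reversal, it suffices to show that a monotone function $H:W\to W$ with $x\leqslant_WH(x)$ for all $x$ is the identity.
Choose $a>0$ so that each set $J(x)\cap\{t\leq t(x)+2a\}$ lies in a convex normal neighborhood $U_x$.

Suppose that $H$ fixes all points with $t>c$, which is vacuous for $c=1$.
Consider $x\in W$ with $t(x)>c-a$.
If $t(x)=1$, then $x$ is maximal and hence fixed.
Otherwise follow a future null geodesic from $x$ to the point $q$ at level $\min(1,t(x)+2a)$.
As $y\to q$ along this geodesic, $H(y)\to q$: either $y$ is eventually fixed, or $t(q)=1$ and $J(y)$ shrinks to $q$.
Since $H(x)\leqslant_{U_x}H(y)$, (L1) gives $x\leqslant_{U_x}H(x)\leqslant_{U_x}q$.
So $H(x)$ lies on the geodesic.
Using two different geodesics, we get $H(x)=x$.
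Now replace $c$ by $c-a$ and repeat.
\end{proof}

\subsection{Closed spacetimes}\label{subsec:closed}

The \textit{fundamental category} of $X$ is generated by the directed paths, subject to the relations that constant paths are identities and directed squares commute.
Reparametrization does not change the class $[\theta]$ of a path.
Concatenations and diagonals of squares represent the evident composites.
Paths in the same class are homotopic through directed paths with fixed endpoints; see \cite{grandis}.
We call $\alpha$ a \textit{factor} of $\theta$ if $[\theta]=[\theta''][\alpha][\theta']$ for some $\theta',\theta''$.
Cubical functions induce functors, so they preserve factors.
The next two lemmas recover the topology from factors, in the spirit of \cite{gunther}.

\begin{lem}\label{lem:short}
For each closed spacetime there are $\delta_1>0$ and $C\geq1$ with the following property.
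If a directed path $\theta$ from $x$ to $y$ has diameter less than $\delta_1$, then every factor of $\theta$ lies within $C\dist(x,y)$ of $x$.
\end{lem}
\begin{proof}
Take finitely many small charts covering the spacetime, each with a coordinate $t$ such that $|v|\leq C\,dt(v)$ for future causal $v$.
After enlarging $C$, we obtain $\delta'>0$ such that every directed path from $x$ to $y$ of diameter at most $\delta'$ has diameter at most $C\dist(x,y)$.
Put $\delta_1=\delta'/C$.
When $\dist(x,y)<\delta_1$, these paths form an open and closed set of directed paths from $x$ to $y$.
A factor of $\theta$ is a subpath of a path in the same path component as $\theta$.
\end{proof}

\begin{lem}\label{lem:factors}
Let $\theta$ be the concatenation of two smooth future timelike arcs meeting at an interior point $x$.
Every directed path in some neighborhood of $x$ is a factor of $\theta$.
\end{lem}
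\begin{proof}
Choose coordinates $(t,w)\in\R\times\R^{d-1}$ centered at $x$ in which $g_x$ is the Minkowski metric and $\partial_t$ points to the future.
Choose $\kappa<1$ so that both tangents of $\theta$ at $x$ are interior to the cone $\Gamma=\{|w|\leq\kappa t\}$.
Work in a coordinate ball on which the nonzero vectors of $\Gamma$ are timelike.

Two paths $\theta_0,\theta_1$ in the ball with the same endpoints, all of whose chords lie in $\Gamma$, have the same class.
Indeed, reparametrize them so that $\theta_1$ finishes before $\theta_0$ starts.
Then $(1-v)\theta_0(u)+v\theta_1(u)$ is a directed square with two constant sides.
Apply this to a short subarc of $\theta$ around $x$, from $p$ to $q$ say, and the polygon with vertices $p,(-c,0),(2c,0),q$.
For small $c>0$, we find that the segment $[-c,2c]\times\{0\}$ is a factor of $\theta$.

On the box $\{|t|<2c,\ |w|<c/2\}$, define
$$\Lambda_v(t,w)=(t+cv,(1-v)w),\qquad0\leq v\leq1.$$
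For small $c$ the curves $v\mapsto\Lambda_v(y)$ are timelike.
Let $(1,\omega)$ be a causal vector at a point $y$ of the box.
The squared $g_y$-norm of its image $(1,(1-v)\omega)$ is convex in $v$, at most $0$ at $v=0$, and at most $-1/2$ at $v=1$.
So it is at most $-v/2$.
Moving the base point to $\Lambda_v(y)$ changes it by $O(cv)$.
Hence every $\Lambda_v$ is a stream map when $c$ is small.

Consider a directed path $\sigma$ in the box from $(-c,0)$ to $(c,0)$.
Then $\Lambda_v(\sigma(u))$ is a directed square with one side $\sigma$ and three sides on the $t$-axis.
So $\sigma$ is a factor of $[-c,2c]\times\{0\}$.
Every directed path near enough to $x$ is a subpath of such a $\sigma$.
\end{proof}

Call a cubical function $F:\sing X\to\sing Y$ \textit{tame} if, for each $x\in X$ and each neighborhood $O$ of $F(x)$, it sends all directed paths in some neighborhood of $x$ to paths in $O$.
A tame function is continuous on points, and subdividing paths shows that it is a stream map on points.

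\begin{lem}\label{lem:tame.homotopy}
Let $X$ be closed and stiff, with $G$ compact.
A cubical function $\sing X\to\sing X$ that is cubically homotopic to the identity is tame and acts on points by an element of $G$.
\end{lem}
\begin{proof}
Consider the family $H_s$ of an elementary homotopy.
Let $\Sigma$ be the set of $s$ for which $H_s$ has the two stated properties.
It suffices to show that $\Sigma$ is open and closed.

Let $s_0\in\Sigma$.
After precomposing with an element of $G$, we may assume that $H_{s_0}$ fixes every point.
Fix a small $\epsilon>0$.
By tameness, each $x$ lies in the middle of a smooth timelike arc $\theta_x$ such that $H_{s_0}\theta_x$ lies in the open $\epsilon$-ball about $x$.
Lemma \ref{lem:factors} gives an open neighborhood $U_x$ inside that ball whose directed paths are factors of $\theta_x$.
Finitely many $U_x$ cover $X$.
For $s$ near $s_0$, the finitely many paths $H_s\theta_x$ still lie in their balls.
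By Lemma \ref{lem:short}, $H_s$ then sends every directed path in $U_x$ into the $3C\epsilon$-ball about $x$.
So on points $H_s$ is locally monotone and within $4C\epsilon$ of the identity.
By stiffness it agrees with an element of $G$, and in particular it is continuous.
A second use of Lemma \ref{lem:short}, on the short image paths, shows that $H_s$ is tame.

Now let $s_k\in\Sigma$ converge to $s$.
We may assume that the corresponding $\varphi_k\in G$ converge to some $\varphi\in G$.
Then $H_s=\varphi$ on points.
Consider a directed path $\theta$ from $y$ to $z$, so short that every $\varphi_k\circ\theta$ has diameter less than $\delta_1/2$.
As $H_{s_k}$ is tame, the images of the pieces of a fine enough subdivision of $\theta$ concatenate to a path of diameter less than $\delta_1$.
This path has the same class as $H_{s_k}\theta$.
So $H_{s_k}\theta$ lies within $C\dist(\varphi_ky,\varphi_kz)$ of $\varphi_ky$.
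In the limit, $H_s\theta$ lies within $C\dist(\varphi y,\varphi z)$ of $\varphi y$.
Thus $H_s$ is tame.
\end{proof}

Tameness passes from composites to their constituents.

\begin{lem}\label{lem:tame.factors}
Let $X,Y$ be closed spacetimes, and let $F:\sing X\to\sing Y$ and $R:\sing Y\to\sing X$ be cubical functions.
If $RF$ and $FR$ are tame and act on points by stream automorphisms that are conformal, then $F$ is tame.
\end{lem}
\begin{proof}
Both $F$ and $R$ are bijective on points.
Let $RF$ act by $\varphi$.
Consider a future null geodesic $\gamma$ starting at $x\in X$.
We claim that $\diam F\alpha\to0$ as an initial arc $\alpha$ of $\gamma$ shrinks to $x$.

Let $\theta$ be the image under $\varphi^{-1}$ of a short initial arc of $\gamma$.
The path $RF\theta$ is short and joins $x$ to another point of $\gamma$.
By Lemma \ref{lem:short} and (L1), all of its factors run along $\gamma$.
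The path $F\theta$ has distinct endpoints, so it has initial subpaths $\beta$ with distinct endpoints and arbitrarily small diameter.
Each $R\beta$ is a factor of $RF\theta$ that starts at $x$, so it parametrizes a nonconstant initial arc of $\gamma$.
Moreover $FR\beta$ is arbitrarily small because $FR$ is tame.
Shorter initial arcs are factors of $R\beta$, so the claim follows from Lemma \ref{lem:short}.

Choose such an arc $\alpha:[0,1]\to X$, affinely parametrized, with $F\alpha$ small.
Choose a smooth future null field $n$ along $\alpha$ that is nowhere tangent to $\alpha$.
For small $v$, the surface $\sigma(u,v)=\exp_{\alpha(u)}(v\,n(u))$ is timelike, and $\partial_v$ is null.
Its other null curves are graphs $v=f(u,w)$, with $f(0,w)=w$, $f(u,0)=0$, and $f_w>0$.
The map $(u,w)\mapsto\sigma(u,f(u,w))$ has independent future null partial derivatives.
On $[0,1]\times[0,w_0]$ it is therefore a directed square with a smooth timelike diagonal $\theta^+$.
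Two consecutive sides are $\alpha$ and an initial arc $\alpha'$ of the null geodesic with velocity $n(1)$.
By the claim, $F\alpha'$ is small when $w_0$ is small.
Since $[F\theta^+]=[F\alpha'][F\alpha]$, Lemma \ref{lem:short} shows that $F\theta^+$ can be made as small as we please.

Symmetrically, there is a smooth timelike arc $\theta^-$ ending at $x$ with $F\theta^-$ as small as we please.
Apply Lemma \ref{lem:factors} to the concatenation of $\theta^-$ and $\theta^+$, and Lemma \ref{lem:short} to the concatenation of their images.
This shows that $F$ is tame at $x$.
\end{proof}

\subsection{Combinatorial models}\label{subsec:models}

The preceding lemmas combine to give our last theorem.

\begin{thm}\label{thm:cubical}
Let $X,Y$ be spacetimes of dimension $d\geq3$.
Suppose that each is a slab or the interior of a slab, or else that each is closed, carries radiation, and has a conformal group with compact identity component.
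Every cubical homotopy equivalence $\sing X\to\sing Y$ is a bijection on vertices and restricts to a conformal diffeomorphism of interiors.
\end{thm}
\begin{proof}
Let $F$ and $R$ be cubical homotopy inverses.
In the first case they are mutually inverse order isomorphisms on points, by Lemma \ref{lem:core}.
They preserve the interiors, which consist of the points that are neither maximal nor minimal.
The interiors are strongly causal, so (L2) applies.

In the second case Theorem \ref{thm:stiff} and Lemmas \ref{lem:tame.homotopy} and \ref{lem:tame.factors} show that $F$ and $R$ are stream maps on points, and that both composites are automorphisms.
So $F$ is a stream isomorphism on points.
\end{proof}

Directed realizations, unlike these spacetimes, can always be collapsed.

\begin{cor}\label{cor:models}
No spacetime $W$ as in the first part of Theorem \ref{thm:rigidity} is homotopy equivalent to, or even a homotopy retract of, the directed realization of a cubical set.
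If $X$ is as in Theorem \ref{thm:cubical} and $\sing X$ is cubically homotopy equivalent to $\sing|C|$, then $C$ has at least continuum many cubes.
\end{cor}
\begin{proof}
A continuous monotone function $\psi:[0,1]\to[0,1]$ fixing the endpoints acts coordinatewise on cubes and induces a stream map $\psi_*:|C|\to|C|$.
The linear homotopies from $\id$ and from $\psi$ up to $\max(\id,\psi)$ are monotone in the homotopy parameter.
So $\psi_*$ is homotopic to the identity, and $\sing\psi_*$ is cubically homotopic to the identity.
Any two points in the image of one open cube are identified by some $\psi_*$: take $\psi$ constant on a compact subinterval of $(0,1)$ containing all their coordinates.

Consider $f:W\to|C|$ with a left homotopy inverse $r$.
The image of a compact ball in $W$ is covered by finitely many open cubes, so $f$ sends two distinct points into the same one.
Then some $r\psi_*f$ is homotopic to the identity without being injective, contradicting Lemma \ref{lem:continuation}.

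If $C$ has fewer than continuum many cubes, any cubical function $F:\sing X\to\sing|C|$ sends two distinct points into the same open cube.
Given a cubical homotopy inverse $R$, some $R\circ\sing\psi_*\circ F$ then contradicts Lemma \ref{lem:core} or Lemma \ref{lem:tame.homotopy}.
\end{proof}

\section{Future directions}\label{sec:future}
By Proposition \ref{prop:duality}, a closed spacetime without radiation has a nonconformal causal deformation of its identity to first order.
That deformation is only a distribution, and we do not know when it integrates to a homotopy.
We also do not know whether compactness can be dropped from Theorem \ref{thm:cubical}; the compact Einstein universe is the natural test case.

Examples \ref{eg:open} and \ref{eg:flexible} suggest that spacetimes fall into two regimes.
Where light supports a conserved stress, the directed homotopy type retains the whole conformal geometry.
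Where a flow strictly contracts the light cones, the directed homotopy type is locally constant in the metric.
The second regime is the place to look for finite cubical models of spacetime.

\end{document}
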